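\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\bt}{b^{(2)}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A topological gap for Cheeger constants and critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{footnotesize}
\begin{center}{\bf Abstract}\end{center}
Let $X$ be the universal cover of a closed aspherical Riemannian manifold whose $d$-th $L^2$-Betti number per unit volume is $\kappa>0$. We prove that for every group $\Gamma$ acting freely, properly and isometrically on $X$, every compact domain $A\subset\Gamma\backslash X$ satisfies
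$$\kappa\vol(A)\le \bt_d(\Gamma)+C\area(\partial A),$$
with $C$ independent of $\Gamma$ and $A$. This gives Bowen's uniform bound on Cheeger constants, in its $L^2$ form, with no residual finiteness assumption, as he had asked.

For real and complex hyperbolic spaces of real dimension $2m\ge4$ we deduce that a torsion-free discrete group of infinite covolume has critical exponent at least $c\,(1+\bt_m(\Gamma))^{-2}$ below that of a lattice, and that the quotient has at most $C\,\bt_m(\Gamma)$ small eigenvalues. No geometric finiteness is assumed, and both orders of magnitude are optimal in the real case. Whether convex cocompact complex hyperbolic groups have a gap independent of the group is not decided here.
\end{footnotesize}

\subsection*{Introduction}

\subsubsection*{Quotients of infinite volume}

Throughout, $X$ is a complete contractible Riemannian manifold and $G=\Isom(X)$. A subgroup of $G$ is called \emph{geometric} if it acts freely and properly discontinuously. We fix a geometric subgroup $\Lambda$ with compact quotient. The letter $\Gamma$ denotes an arbitrary geometric subgroup, which need not lie in any lattice, and $M=\Gamma\backslash X$.

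We write $\bt_d(\Gamma)\in[0,\infty]$ for the $L^2$-Betti numbers of Cheeger and Gromov \cite{CG,Lueck}. They depend only on the abstract group $\Gamma$. If $\Gamma$ has a classifying space with $N$ cells of dimension $d$, then $\bt_d(\Gamma)\le N$. When $M$ has infinite volume, its Cheeger constant is
$$h(M)=\inf_A\frac{\area(\partial A)}{\vol(A)},$$
where $A$ runs over the compact domains with smooth boundary. The bottom of the spectrum of $-\Delta$ on $L^2(M)$, where $\Delta=\operatorname{div}\nabla$, is denoted by $\lambda_0(M)$.

\paragraph*{A question of Bowen}

Suppose that $\bt_d(\Lambda)>0$. Bowen \cite{Bowen} proved that $h(M)$ is bounded below by a positive constant independent of $\Gamma$, under two hypotheses. The first is that $\Lambda$ and $\Gamma$ are residually finite. The second is that, for every finitely generated subgroup of $\Gamma$, the normalized $d$-th Betti numbers of its normal subgroups of finite index have lower limit zero. For a residually finite group with finite classifying space this lower limit is $\bt_d$, by L\"uck's approximation theorem.

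His proof passes to finite covers and uses Benjamini--Schramm convergence. In the introduction of \cite{Bowen} he asks whether residual finiteness can be removed. Without it, the vanishing hypothesis has to be expressed through $L^2$-Betti numbers, and we answer the question in that form.

\subsubsection*{Critical exponents}

The main examples are the real hyperbolic space $\mathbf H^{2m}_{\mathbb R}$ and the complex hyperbolic space $\mathbf H^m_{\mathbb C}$, with $m\ge2$. We normalize the maximum of the sectional curvature to be $-1$. The volume entropy $e_X$ is then $2m-1$ in the first case and $2m$ in the second. Cocompact geometric subgroups $\Lambda$ exist \cite{Borel}, and they satisfy $\bt_m(\Lambda)>0$ \cite[Theorem 5.12]{Lueck}.

The critical exponent $\delta(\Gamma)$ is the abscissa of convergence of the series $\sum_\gamma e^{-s\,d(o,\gamma o)}$. It is at most $e_X$, with equality for lattices. By Sullivan \cite{Sullivan} and Corlette \cite{Corlette},
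\begin{equation}\label{EPS}
\lambda_0(M)=\begin{cases}\delta(\Gamma)\,(e_X-\delta(\Gamma))&\text{if }\delta(\Gamma)\ge e_X/2,\\ e_X^2/4&\text{otherwise.}\end{cases}
\end{equation}

\paragraph*{Earlier results on the gap}

Corlette \cite{Corlette} showed that in quaternionic and octonionic hyperbolic geometry the exponents of groups of infinite covolume stay a definite distance below the volume entropy. There is no such gap in real hyperbolic geometry. Dey and Liu \cite{DL} showed that there is none in $\mathbf H^2_{\mathbb C}$ and $\mathbf H^3_{\mathbb C}$, using geometrically infinite groups. For the background to the complex case see \cite{Kapovich}.

For geometrically finite groups, Burger and Canary \cite{BC} and Hamenst\"adt \cite{Ham} bound $\lambda_0(M)$ from below in terms of the volume of a neighbourhood of the convex core. Such bounds give nothing when the core has infinite volume. Bowen's theorem gives a gap when the relevant Betti numbers vanish. We obtain a gap whenever one $L^2$-Betti number is finite.

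\subsubsection*{Statement of the main results}

\begin{thm}\label{main}
Let $d\ge1$ and $\kappa=\bt_d(\Lambda)/\vol(\Lambda\backslash X)$. There is a constant $C=C(X,\Lambda,d)>0$ such that, for every geometric subgroup $\Gamma$ and every compact domain $A\subset\Gamma\backslash X$ with smooth boundary,
$$\kappa\vol(A)\le\bt_d(\Gamma)+C\area(\partial A).$$
\end{thm}

The coefficient $\kappa$ cannot be increased, since equality holds for $\Gamma=\Lambda$ and $A=M$. The following consequence answers Bowen's question. It requires no hypothesis on the subgroups of $\Gamma$.

\begin{cor}\label{bowen}
Suppose that $\bt_d(\Lambda)>0$. If $\Gamma$ is geometric and $\bt_d(\Gamma)=0$, then $M$ has infinite volume and $h(M)\ge\kappa/C$.
\end{cor}

For hyperbolic spaces, Theorem \ref{main} controls the whole of the low spectrum.

\begin{thm}\label{gap}
Let $X=\mathbf H^{2m}_{\mathbb R}$ or $\mathbf H^m_{\mathbb C}$, with $m\ge2$. There are positive constants $\varepsilon,c,C$, depending only on $X$, with the following property. Let $\Gamma<G$ be discrete and torsion-free, and suppose that $b=\bt_m(\Gamma)$ is finite.
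\begin{enumerate}
\item The spectrum of $M$ in $[0,\varepsilon]$ consists of at most $Cb$ eigenvalues, counted with multiplicity.
\item If $M$ has infinite volume, then
$$h(M)\ge\frac{c}{1+b},\qquad \lambda_0(M)\ge\frac{c}{(1+b)^2},\qquad \delta(\Gamma)\le e_X-\frac{c}{(1+b)^2}.$$
\end{enumerate}
For $X=\mathbf H^{2m}_{\mathbb R}$, each of these four bounds is attained up to a constant factor by a sequence of convex cocompact groups with $b\to\infty$.
\end{thm}

In dimension four the gap can be read from a presentation.

\begin{cor}\label{four}
Let $\Gamma$ be a torsion-free group having a presentation with $N$ relators. For every discrete faithful action of $\Gamma$ on $X=\mathbf H^4_{\mathbb R}$ or $\mathbf H^2_{\mathbb C}$ with infinite covolume,
$$\delta(\Gamma)\le e_X-\frac{c}{(1+N)^2}.$$
In particular, a finitely presented discrete group of isometries of one of these spaces has $\delta(\Gamma)=e_X$ only if it is a lattice.
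\end{cor}

In the complex case the topology can be replaced by a quantity attached to the boundary of the convex core. The corresponding statement is false in real hyperbolic geometry.

\begin{thm}\label{core}
Let $\Gamma<PU(m,1)$, with $m\ge2$, be non-trivial, torsion-free and convex cocompact, and not a lattice. Let $\mathcal A$ be the area of the boundary of the $1$-neighbourhood of the convex core of $M$. Then the core has volume at most $C\mathcal A$, and assertions 1 and 2 of Theorem \ref{gap} hold with $\mathcal A$ in place of $b$. The constants depend only on $m$.
\end{thm}

These results fall short of a full analogue of Corlette's theorem. We do not know whether convex cocompact non-lattice subgroups of $PU(m,1)$ can have exponents tending to $2m$. Theorems \ref{gap} and \ref{core} show that along such a sequence both $\bt_m(\Gamma)$ and $\mathcal A$ must grow at least like $(2m-\delta(\Gamma))^{-1/2}$.

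\subsubsection*{Plan of the paper}

The first part proves Theorem \ref{main}. The principle that a domain with small boundary carries homology is Bowen's. We implement it without finite covers. All translates of one $\Lambda$-invariant triangulation form a measured family, to which Gaboriau's theory \cite{Gab} applies. A trace estimate, of the kind used for amenable groups by Cheeger and Gromov \cite{CG} and by Dodziuk and Mathai \cite{DM}, then produces harmonic chains supported above the domain.

The second part treats hyperbolic spaces. The thin part is handled in the manner of \cite{BCD,BC,Ham}. We then give the examples which show that the bounds are optimal.

The third part proves Theorem \ref{core}. Its volume estimate is an application of the K\"ahler version of Reilly's formula studied by X.~Wang \cite{Wang}. We include the short computation that is needed.

The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $\Gamma$.

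\section{Case of a manifold with non-zero $L^2$-cohomology}

The group $G$ is locally compact and acts properly on $X$. It contains the cocompact lattice $\Lambda$, so it is unimodular. We normalize its Haar measure so that $G/\Lambda$ has mass one. Functions on $M$ are identified with $\Gamma$-invariant functions on $X$. In this part, $B(x,r)$ is always a ball of $X$, and
$$\osc_rF(x)=\sup_{B(x,r)}F-\inf_{B(x,r)}F.$$

\subsection{A measured family of triangulations}

Lift a smooth triangulation of $\Lambda\backslash X$ to a triangulation $\mathcal T$ of $X$. The group $\Lambda$ acts freely on its simplices. Let $\mathcal S_k$ be a finite set of representatives for the orbits of $k$-simplices. Choose also a relatively compact Borel fundamental domain $D$ for $\Lambda$ and a point $o\in D$. Fix $r$ so large that $B(o,r)$ contains $D$ and every simplex having a face in one of the sets $\mathcal S_k$.

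For a non-negative Borel function $u$ on $X$ we have
$$\int_G\int_Du(gx)\,dx\,dg=\int_{G/\Lambda}\int_Xu(gx)\,dx\,dg=\int_Xu .$$
Apply this to the restriction of a Borel function $F\ge0$ on $M$ to a fundamental domain for $\Gamma$. We obtain
\begin{equation}\label{unfold}
\int_MF=\int_{\Gamma\backslash G}\int_DF(gx)\,dx\,dg .
\end{equation}

Let $\Omega=G/\Lambda\times[0,1]^\Gamma$. The diagonal action of $\Gamma$ preserves the product probability measure and is essentially free. The second factor serves only to ensure freeness, and none of the objects below depends on it. Above a point $(g\Lambda,\cdot)$ of $\Omega$ we place the contractible complex $g\mathcal T$. This defines a simplicial complex $\Sigma$ over the orbit equivalence relation, in the sense of \cite{Gab}.

A \emph{subcomplex} $K$ of $\Sigma$ means a measurable $\Gamma$-equivariant field of subcomplexes of the $g\mathcal T$. Let $C_k(K)$ be the direct integral over $\Omega$ of the spaces of $\ell^2$ $k$-chains of its fibres. This is a Hilbert module over the finite von Neumann algebra $L^\infty(\Omega)\rtimes\Gamma$. We regard it as a submodule of $C_k(\Sigma)$, and we identify chains with cochains. A positive equivariant field of operators $T=(T_{g\Lambda})$ on $C_k(\Sigma)$ has trace
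\begin{equation}\label{trace}
\operatorname{Tr}T=\sum_{\sigma\in\mathcal S_k}\int_{\Gamma\backslash G}\langle T_{g\Lambda}\,g\sigma,g\sigma\rangle\,dg .
\end{equation}
The dimension of a closed submodule is the trace of the orthogonal projection onto it. The dimension of $C_k(\Sigma)$ may be infinite.

We call $K$ \emph{bounded} if all its simplices lie above one compact subset of $M$. In that case the modules $C_k(K)$ have finite dimension, because $G$ acts properly. Since the vertices have bounded degree, $K$ is then uniformly locally bounded in Gaboriau's sense. Its reduced homology $\overline H_d(K)$ is represented by the \emph{harmonic} chains of $K$, those which are both cycles and cocycles.

We use the following result of Gaboriau \cite[Proposition 3.9, Th\'eor\`eme 3.13, Corollaire 3.16]{Gab}. Since the action is free and the fibres of $\Sigma$ are contractible, every increasing exhaustion $(\Sigma_i)$ of $\Sigma$ by bounded subcomplexes satisfies
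\begin{equation}\label{gab}
\bt_d(\Gamma)=\lim_{i\to\infty}\lim_{j\to\infty}\dim\overline{\operatorname{Im}}\bigl(\overline H_d(\Sigma_i)\to\overline H_d(\Sigma_j)\bigr).
\end{equation}
We take $\Sigma_i$ to consist of the simplices lying above the $i$-th member of an exhaustion of $M$ by closed balls.

Let $P$ be the orthogonal projection onto the harmonic $\ell^2$ $d$-chains of $\mathcal T$, and set $w(\sigma)=\langle P\sigma,\sigma\rangle\ge0$. Since $X$ is contractible,
\begin{equation}\label{wsum}
\sum_{\sigma\in\mathcal S_d}w(\sigma)=\bt_d(\Lambda).
\end{equation}
The field of operators $gPg^{-1}$ is the projection onto the harmonic chains of $\Sigma$. We denote it again by $P$.

\subsection{Harmonic chains with bounded support}

The next proposition is the main step.

\begin{prop}\label{key}
Suppose that $\Sigma=K\cup K'$, where $K$ and $K'$ are subcomplexes and $K$ is bounded. Put $L=K\cap K'$, and let $Q$ be the orthogonal projection of $C_d(\Sigma)$ onto $C_d(K)$. Then
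$$\bt_d(\Gamma)\ \ge\ \operatorname{Tr}(QPQ)-\dim C_{d-1}(L)-\dim C_d(L).$$
\end{prop}

\pf Let $V\subset C_d(K)$ be the closure of the image of $QP$. The operator $QPQ$ is a positive contraction with image in $V$, so
$$\dim V\ge\operatorname{Tr}(QPQ).$$

Let $z$ be a harmonic chain of $\Sigma$. Its restriction $Qz$ is a cocycle of $K$. Moreover
$$\partial Qz=-\partial(1-Q)z .$$
The left side is supported in $K$ and the right side in $K'$. By continuity, every $v\in V$ is therefore a cocycle of $K$ with $\partial v\in C_{d-1}(L)$.

Let $W$ be the kernel of the morphism
$$V\longrightarrow C_{d-1}(L)\oplus C_d(L),\qquad v\longmapsto(\partial v,\ v|_L).$$
By additivity of dimension,
$$\dim W\ge\operatorname{Tr}(QPQ)-\dim C_{d-1}(L)-\dim C_d(L).$$

We claim that every $v\in W$, extended by zero, is harmonic on $\Sigma$. It is a cycle by definition. Let $\tau$ be a $(d+1)$-simplex. If $\tau$ lies in $K$, then $v(\partial\tau)=0$ because $v$ is a cocycle of $K$. If $\tau$ lies in $K'$, each of its faces either lies in $L$ or does not lie in $K$. In both cases $v$ vanishes on that face. This proves the claim.

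For $i$ large, $K\subset\Sigma_i$. For every $j\ge i$, the elements of $W$ are then harmonic on both $\Sigma_i$ and $\Sigma_j$. In terms of harmonic representatives, the map $\overline H_d(\Sigma_i)\to\overline H_d(\Sigma_j)$ is the identity on $W$. Hence (\ref{gab}) gives $\bt_d(\Gamma)\ge\dim W$. \fin

We apply this to the level sets of a function.

\begin{lem}\label{osc}
For every compactly supported continuous function $F:M\to[0,1]$,
$$\kappa\int_MF\le\bt_d(\Gamma)+C\int_M\osc_{2r}F .$$
\end{lem}

\pf For $0<t<1$, let $K_t$ consist of the simplices having a vertex at which $F>t$, together with their faces. Let $K_t'$ consist of the simplices all of whose vertices satisfy $F\le t$. These subcomplexes cover $\Sigma$, and $K_t$ is bounded. Put $L_t=K_t\cap K_t'$.

Fix $g\in G$ and $\sigma\in\mathcal S_k$. All vertices of the simplices containing $g\sigma$ lie in $B(go,r)$. Consequently:
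\begin{itemize}
\item the set of $t$ such that $g\sigma\in K_t$ has measure at least $F(go)-\osc_rF(go)$;
\item the set of $t$ such that $g\sigma\in L_t$ has measure at most $\osc_rF(go)$.
\end{itemize}
Integrate the inequality of Proposition \ref{key} over $t$, and use (\ref{trace}) and (\ref{wsum}). This gives
$$\bt_d(\Gamma)\ge\bt_d(\Lambda)\int_{\Gamma\backslash G}F(go)\,dg-C\int_{\Gamma\backslash G}\osc_rF(go)\,dg .$$
For $x\in D$ we have $F(go)\ge F(gx)-\osc_{2r}F(gx)$ and $\osc_rF(go)\le\osc_{2r}F(gx)$. Averaging over $x\in D$ and applying (\ref{unfold}) proves the lemma, since $\vol(D)=\vol(\Lambda\backslash X)$. \fin

\subsection{The isoperimetric inequality}

It remains to replace the oscillation by the gradient. We smooth functions on $X$ rather than on $M$, so that the injectivity radius of $M$ plays no role.

For a non-negative Borel function $k$ on $X\times X$ which is invariant under the diagonal action of $\Gamma$, unfolding gives
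$$\int_Mdx\int_Xk(x,y)\,dy=\int_Mdy\int_Xk(x,y)\,dx .$$
In particular, for $u\ge0$ on $M$ and $R>0$,
\begin{equation}\label{mt}
\int_Mdx\int_{B(x,R)}u\ \le\ C_R\int_Mu .
\end{equation}

\begin{lem}\label{smooth}
For every sufficiently small $a>0$, depending only on $X$, there is a constant $C$ with the following property. To each compactly supported Lipschitz function $f\ge0$ on $M$ one can associate a compactly supported smooth function $F$ such that $0\le F\le\sup f$ and
\begin{equation}\label{sm}
|\nabla F(x)|\le C\int_{B(x,a)}|\nabla f|,\qquad \|f-F\|_1+\|\nabla F\|_1\le C\|\nabla f\|_1 .
\end{equation}
\end{lem}

\pf By cocompactness, for $a$ small the balls of radius at most $2a$ in $X$ are uniformly bi-Lipschitz to Euclidean balls. Each such ball $B$ satisfies the Poincar\'e inequality
$$\int_B\int_B|f(y)-f(y')|\,dy\,dy'\le C\int_B|\nabla f| .$$
Choose a smooth function $\theta\ge0$ which is supported in $[0,a)$ and equal to $1$ near $0$. Define
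$$F(x)=\frac{\int_X\theta(d(x,y))f(y)\,dy}{\int_X\theta(d(x,y))\,dy}.$$
This function is $\Gamma$-invariant, and its gradient does not change when a constant is subtracted from $f$. Subtracting the mean of $f$ on $B(x,a)$ and using the Poincar\'e inequality gives the pointwise estimate. The bound for $\|\nabla F\|_1$ then follows from (\ref{mt}).

If $y,z\in B(x,a)$, then $y\in B(z,2a)$. Hence
$$|f(x)-F(x)|\le C\int_{B(x,a)}dz\int_{B(z,2a)}|f(x)-f(y)|\,dy .$$
Integrate over $x\in M$ and exchange $x$ and $z$ by unfolding. We get
$$\|f-F\|_1\le C\int_Mdz\int_{B(z,2a)}\int_{B(z,2a)}|f(x)-f(y)|\,dx\,dy .$$
The Poincar\'e inequality and (\ref{mt}) bound the right side by $C\|\nabla f\|_1$. \fin

\begin{prop}\label{func}
For every compactly supported Lipschitz function $f:M\to[0,1]$,
$$\kappa\int_Mf\le\bt_d(\Gamma)+C\int_M|\nabla f| .$$
\end{prop}

\pf Let $F$ be given by Lemma \ref{smooth}. By (\ref{sm}),
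$$\osc_{2r}F(x)\le C\int_{B(x,2r+a)}|\nabla f| .$$
Thus $\int_M\osc_{2r}F\le C\|\nabla f\|_1$, by (\ref{mt}). Now apply Lemma \ref{osc} to $F$ and use the bound for $\|f-F\|_1$. \fin

\noindent{\it Proof of Theorem \ref{main} and Corollary \ref{bowen}.} Apply Proposition \ref{func} to the function $f=\max\{0,1-\eta^{-1}d(\cdot,A)\}$ and let $\eta\to0$. This gives the theorem.

Now suppose that $\kappa>0$ and $\bt_d(\Gamma)=0$. If $M$ had finite volume, there would be cut-off functions $f_R$ increasing to $1$ with $|\nabla f_R|\le1/R$. Proposition \ref{func} would then give $\kappa\vol(M)\le0$. So the volume is infinite, and the bound on $h(M)$ follows from the theorem. \fin

\section{Case of hyperbolic spaces of even dimension}

In this part $X=\mathbf H^{2m}_{\mathbb R}$ or $\mathbf H^m_{\mathbb C}$, with $m\ge2$, and $\Gamma$ is discrete and torsion-free. For a real number $\beta\ge0$ we consider the inequality
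\begin{equation}\label{I}
\int_Mf\le C_0\Bigl(\beta+\int_M|\nabla f|\Bigr),
\end{equation}
required for all compactly supported Lipschitz functions $f:M\to[0,1]$. By Proposition \ref{func}, it holds with $\beta=\bt_m(\Gamma)$ whenever this number is finite, and with $C_0$ depending only on $X$. We shall use nothing else about the topology of $M$. The constants below depend on $X$ and $C_0$.

\subsection{The thick and thin parts}

Fix a Margulis constant $\mu$ for $X$. The \emph{thin part} of $M$ is the open set of points whose lifts are moved less than $\mu$ by some non-trivial element of $\Gamma$. Its complement is the \emph{thick part}, denoted by $T$.

We recall the structure of the thin part \cite{BGS}. Its components form a locally finite family. Each has the form $U=\Gamma_U\backslash\widetilde U$, where
$$\widetilde U=\Bigl\{x\in X:\ \min_{\gamma\in\Gamma_U\setminus\{1\}}d(x,\gamma x)<\mu\Bigr\}.$$
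The group $\Gamma_U$ is either parabolic, preserving the horospheres centred at one point at infinity, or infinite cyclic, preserving a geodesic.

\begin{lem}\label{thin}
\begin{enumerate}
\item If $f\ge0$ is Lipschitz with compact support in the thin part, then $\int f\le\int|\nabla f|$.
\item If $M$ has infinite volume, then $T$ is connected and non-compact.
\end{enumerate}
\end{lem}

\pf On a parabolic component $U$, let $\psi$ be the Busemann function which increases away from the fixed point. On a component of the other type, let $\psi=\log\cosh s$, where $s$ is the distance to the axis. In both cases $\psi$ is a smooth function on $U$ with $|\nabla\psi|\le1$ and $\Delta\psi\ge1$. Integration by parts gives the first assertion.

We next show that the frontier of each $U$ is connected. In the parabolic case, follow a geodesic issuing from the fixed point. The minimal displacement of $\Gamma_U$ increases continuously and strictly from $0$ to $\infty$ along it. So $\partial\widetilde U$ is a continuous graph over a horosphere. In the other case, the same argument applies to the rays perpendicular to the axis, on which the displacement starts below $\mu$. So $\partial\widetilde U$ is a graph over the unit normal bundle of the axis, which is connected since $\dim X\ge3$.

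Suppose that $T$ were the union of two disjoint non-empty closed sets. Attach each $U$ to the one which contains its frontier. By local finiteness this partitions $M$ into two non-empty closed sets, which is impossible. Hence $T$ is connected.

Finally, suppose that $T$ is compact. Then there are finitely many components $U$, each with compact frontier. Each of them is a relatively compact tube or a cusp with compact cross-section, so $M$ has finite volume. \fin

\begin{lem}\label{trunc}
Assume (\ref{I}). If $f\ge0$ is Lipschitz with compact support and $f\le s$ on $T$, then
$$\int_Mf\le C\Bigl(s\beta+\int_M|\nabla f|\Bigr).$$
\end{lem}

\pf Let $s'>s$, and write $f=\min(f,s')+(f-s')_+$. Apply (\ref{I}) to $\min(f,s')/s'$. The second term has compact support in the thin part, so Lemma \ref{thin} applies to it. Add the two inequalities and let $s'\to s$. \fin

\subsection{The low spectrum}

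\begin{prop}\label{spec}
Assume (\ref{I}). Then assertions 1 and 2 of Theorem \ref{gap} hold with $\beta$ in place of $b$.
\end{prop}

\pf Let $0<\varepsilon\le1$. Let $\varphi_1,\dots,\varphi_k$ be real orthonormal functions in the spectral subspace of $-\Delta$ for the interval $[0,\varepsilon]$. They are smooth. The function $u=\sum_i\varphi_i^2$ satisfies
$$\int_Mu=k,\qquad\int_M|\nabla u|\le2\sum_i\|\varphi_i\|_2\|\nabla\varphi_i\|_2\le2k\sqrt\varepsilon .$$

If $x\in T$, the ball of radius $\mu/2$ about $x$ is embedded. For a unit vector $\varphi$ in the span of the $\varphi_i$, the interior elliptic estimate gives
$$|\varphi(x)|\le C\sum_{j=0}^m\|\Delta^j\varphi\|_2\le C(m+1).$$
The maximum of $\varphi(x)^2$ over such $\varphi$ is $u(x)$. Hence $u$ is bounded on $T$ by a constant independent of $k$ and $\varepsilon$.

Multiply $u$ by cut-off functions increasing to $1$ whose gradients tend uniformly to $0$, and apply Lemma \ref{trunc}. In the limit,
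$$k\le C\beta+Ck\sqrt\varepsilon .$$
We fix $\varepsilon$ with $C\sqrt\varepsilon\le1/2$. The spectral subspace then has dimension at most $2C\beta$, which proves assertion 1.

Now suppose that $M$ has infinite volume. Let $f\ge0$ be Lipschitz with compact support. Let $F$ be given by Lemma \ref{smooth}, with $a<\mu/8$, and put $s=\max_TF$. Since $T$ is connected and non-compact, $F(T)=[0,s]$.

Choose a maximal $a$-separated subset $\{x_i\}$ of $T$. The balls $B(x_i,a)$ cover $T$. The balls $B(x_i,2a)$ are embedded in $M$, and comparison of volumes bounds their overlap by a constant. The images $F(B(x_i,a))$ cover $[0,s]$, so (\ref{sm}) gives
$$s\le\sum_i\osc_aF(x_i)\le C\sum_i\int_{B(x_i,2a)}|\nabla f|\le C\|\nabla f\|_1 .$$
Apply Lemma \ref{trunc} to $F$ and use (\ref{sm}) again. We obtain
\begin{equation}\label{L1}
\int_Mf\le C(1+\beta)\int_M|\nabla f| .
\end{equation}

Approximating characteristic functions in (\ref{L1}) gives the bound for $h(M)$. Taking $f=\varphi^2$ with $\varphi\in C_c^\infty(M)$ and using the Cauchy--Schwarz inequality gives the bound for $\lambda_0(M)$. Finally, (\ref{EPS}) implies $e_X-\delta(\Gamma)\ge\lambda_0(M)/e_X$. \fin

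This proves assertions 1 and 2 of Theorem \ref{gap}. Their optimality is established below.

\subsection{Examples and applications}

\noindent{\it Proof of Corollary \ref{four}.} A presentation complex can be completed to a classifying space by attaching cells of dimension at least three. Hence $\bt_2(\Gamma)\le N$, and Theorem \ref{gap} applies with $m=2$. \fin

In the same way, Theorem \ref{gap} applies in dimension $2m$ to every torsion-free group of type $F_m$. The resulting gap is uniform over all its discrete faithful actions of infinite covolume.

\subsubsection*{Optimality in the real case}

By Millson \cite{Millson}, there is a closed orientable real hyperbolic $2m$-manifold containing a connected, two-sided, non-separating, totally geodesic hypersurface $W$. Cut it along $W$, and glue $N$ copies of the result end to end. We obtain a compact manifold $V_N$ whose totally geodesic boundary consists of two copies of $W$. Its fundamental group $\Gamma_N$ is convex cocompact, and $V_N$ is the convex core of $M_N=\Gamma_N\backslash\mathbf H^{2m}_{\mathbb R}$. Counting cells gives
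$$b_N:=\bt_m(\Gamma_N)\le CN .$$

The domain $V_N$ shows that $h(M_N)\le C/N$. On a chain of $\ell$ consecutive copies, consider a uniformly Lipschitz function which vanishes at both ends and grows linearly towards the middle. Its energy is at most $C\ell$, and the square of its $L^2$-norm is at least $c\ell^3$.

Taking $\ell=N$ gives $\lambda_0(M_N)\le C/N^2$. By (\ref{EPS}), it follows that $e_X-\delta(\Gamma_N)\le C/N^2$ for large $N$. Taking instead a fixed large $\ell$ gives $\lfloor N/\ell\rfloor$ functions supported on non-overlapping chains, each with Rayleigh quotient less than $\varepsilon$. So $M_N$ has at least $\lfloor N/\ell\rfloor$ eigenvalues in $[0,\varepsilon]$. By assertion 1, $b_N\ge cN$ for large $N$.

Thus $b_N$ is comparable to $N$, and all four bounds are attained. This completes the proof of Theorem \ref{gap}. The boundary of the $1$-neighbourhood of $V_N$ has area independent of $N$, so these examples also show that Theorem \ref{core} has no real analogue.

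\subsubsection*{The role of the hypotheses}

The kernel of a homomorphism from a cocompact lattice onto $\mathbb Z$ has $\lambda_0=0$, and therefore $\delta=e_X$. The fibre group of a closed hyperbolic $3$-manifold fibring over the circle is such a kernel, and it has a finite classifying space. So Theorem \ref{gap} fails for $\mathbf H^3_{\mathbb R}$, whose lattices have no non-zero $L^2$-Betti number.

Llosa Isenrich and Py \cite{LP} construct such kernels of type $F_{m-1}$ in cocompact lattices of $PU(m,1)$, for every $m\ge2$. So in the complex case a finiteness condition in degrees below $m$ does not suffice.

\section{Case of convex cocompact subgroups of $PU(m,1)$}

Let $\Gamma$ and $\mathcal A$ be as in Theorem \ref{core}. Let $\omega$ be the K\"ahler form of $M$ and let $s$ be the distance to the convex core. Outside the core, $s$ is of class $C^{1,1}$. By Hessian comparison, the principal curvatures of its level sets lie between $\tanh s$ and $2\coth2s$ almost everywhere. Writing $g$ for the metric, we deduce that
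\begin{equation}\label{cvx}
\vol\{1\le s\le3\}\le C\mathcal A,
\end{equation}
and that, on $\{s\ge1\}$,
\begin{equation}\label{hess}
\Delta s\ge\tanh1,\qquad\Hess(\cosh s)\ge(\sinh1\tanh1)\,g>\tfrac34\,g .
\end{equation}

\subsection{The volume of the core}

\begin{prop}\label{reilly}
We have $\vol\{s\le2\}\le C\mathcal A$.
\end{prop}

\pf By (\ref{hess}) and the smoothing of Greene and Wu \cite{GW}, there is a smooth function $\rho$ near the compact set $\{2\le s\le3\}$ such that
$$|\rho-\cosh s|\le\tfrac1{10},\qquad|\nabla\rho|\le C,\qquad\Hess\rho\ge\tfrac12g .$$
Since the metric is K\"ahler, $dd^c\rho\ge c\,\omega$. We have $\rho<4$ on $\{s=2\}$ and $\rho>9$ on $\{s=3\}$. By the coarea formula and (\ref{cvx}), there is a regular value $t\in[4,9]$ such that the compact domain
$$E=\{s\le2\}\cup\{2\le s\le3,\ \rho\le t\}$$
satisfies $\area(\partial E)\le C\mathcal A$.

We now argue as in \cite{Wang}. Solve $\Delta f=1$ on $E$, with $f=0$ on $\partial E$. Then $f<0$ in the interior, and
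\begin{equation}\label{flux}
\vol(E)=\int_{\partial E}|\nabla f| .
\end{equation}
Near the boundary, write $f=q\,(\rho-t)$ with $q$ smooth. On $\partial E$ we have $q=|\nabla f|/|\nabla\rho|$. After restriction to $\partial E$,
$$d^cf=q\,d^c\rho,\qquad dd^cf=dq\wedge d^c\rho+q\,dd^c\rho .$$
Stokes' theorem therefore gives
$$\int_E(dd^cf)^2\wedge\omega^{m-2}=\int_{\partial E}q^2\,d^c\rho\wedge dd^c\rho\wedge\omega^{m-2}\ \ge\ c\int_{\partial E}\frac{|\nabla f|^2}{|\nabla\rho|} .$$

Let $\alpha_1,\dots,\alpha_m$ be the eigenvalues of $dd^cf$ with respect to $\omega$. The integrand on the left is a positive constant times $(\sum\alpha_i)^2-\sum\alpha_i^2$ times the volume form. Since $\sum\alpha_i$ is a constant multiple of $\Delta f=1$, the left side is at most $C\vol(E)$. As $|\nabla\rho|\le C$, it follows that $\int_{\partial E}|\nabla f|^2\le C\vol(E)$. By (\ref{flux}) and the Cauchy--Schwarz inequality,
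$$\vol(E)^2\le\area(\partial E)\int_{\partial E}|\nabla f|^2\le C\mathcal A\vol(E).$$
This proves the proposition. \fin

\subsection{The low spectrum}

\noindent{\it Proof of Theorem \ref{core}.} The bound on the volume of the core follows from Proposition \ref{reilly}. Put $\chi=\min\{1,(s-1)_+\}$, and let $f:M\to[0,1]$ be Lipschitz with compact support. By (\ref{hess}) and integration by parts,
$$\tanh1\int_M\chi f\le\int_M\chi f\,\Delta s\le\int_M|\nabla(\chi f)|\le\vol\{s\le2\}+\int_M|\nabla f| .$$
Also $\int_M(1-\chi)f\le\vol\{s\le2\}$. By Proposition \ref{reilly}, inequality (\ref{I}) thus holds with $\beta=\mathcal A$ and with $C_0$ depending only on $m$. Proposition \ref{spec} gives the remaining assertions. \fin

\end{document}
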